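\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Worst}{\operatorname{Worst}}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\cond}{\,|\,}

\begin{document}

\title[Lowering effective dimension: A short proof]{Lowering effective dimension:\\A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goh, Miller, Soskova, and Westrick determined the density of changes needed, in the worst case, to lower the effective dimension of a sequence from $s$ to $t$. They showed that the worst case occurs at every $s$-codeword. We give a short, self-contained proof of their theorem.

The upper bound comes from a stopping rule: change one bit at a time, and pause as soon as some prefix becomes simple enough. This produces dimension $t$ directly, with no interpolation. The lower bound comes from a single affine inequality, which produces the transition point in their formula with no optimization and no convexity argument.
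\end{abstract}

\maketitle

\section{Introduction}

Let $K$ denote prefix-free Kolmogorov complexity. By a theorem of Mayordomo~\cite{M02}, Lutz's \emph{effective dimension}~\cite{L03} of a sequence $X\in 2^\omega$ can be written as
\[
\dim(X)=\liminf_{n\to\infty}\frac{K(X\uhr n)}{n}.
\]
We are concerned with the number of bits of $X$ that must be changed to bring this quantity down to a given value. Changes are counted by the \emph{Besicovitch distance}
\[
d(X,Z)=\limsup_{n\to\infty}\frac{\Delta(X\uhr n,Z\uhr n)}{n},
\]
where $\Delta$ is Hamming distance.

Greenberg, Miller, Shen, and Westrick~\cite[Theorem~3.3]{GrMSW} proved that every sequence is within distance $H^{-1}(1-t)$ of one with dimension at most $t$, where $H$ is binary entropy. This is optimal for sequences of dimension $1$. Goh, Miller, Soskova, and Westrick~\cite{GoMSW} found the optimal bound for every starting dimension $s$. They also found a class of extremal sequences, the \emph{$s$-codewords} (Definition~\ref{def:rounding} below). Their main theorem reads as follows.

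\begin{thm}[{\cite[Theorem~4.3]{GoMSW}}]\label{thm:main}
Let $0\leq t<s\leq 1$, put $c=1-2^{s-1}$, and define
\[
\Worst(s,t)=
\begin{cases}
H^{-1}(1-t) & \text{if } t\leq 1-H(c),\\[3pt]
\dfrac{c\,(s-t)}{s-1+H(c)} & \text{if } t>1-H(c).
\end{cases}
\]
\begin{enumerate}
\item If $\dim(X)=s$, then some $Z$ with $\dim(Z)=t$ satisfies $d(X,Z)\leq\Worst(s,t)$.
\item There are $s$-codewords, and they all have dimension $s$. If $X$ is an $s$-codeword and $\dim(Z)\leq t$, then $d(X,Z)\geq\Worst(s,t)$.
\end{enumerate}
\end{thm}

We give a simpler proof of this theorem. The only earlier proof that we know of is the one in~\cite{GoMSW}.

That proof of~(1) has three parts. The first case of the formula is quoted from~\cite{GrMSW}. The second case has its own construction, which edits intervals of precalculated lengths \cite[Theorem~4.5]{GoMSW}. Both give only $\dim(Z)\leq t$, so the third part builds a continuous path from $X$ to $Z$ and uses the continuity of dimension \cite[Lemmas~2.5 and~2.8, Proposition~1.1]{GoMSW}. We replace all three by one construction with a stopping rule. The rule keeps $K(Z\uhr n)$ from falling appreciably below $tn$. This gives $\dim(Z)\geq t$, and the same inequality bounds the number of changes.

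The proof of~(2) in~\cite{GoMSW} first computes the dimension of a codeword $X$, and then describes $X$ from $Z$ piece by piece. The cost of a piece is not a concave function of its density of changes, so one finds the concave envelope by calculus \cite[Lemma~4.4]{GoMSW} and applies Jensen's inequality. We describe instead the dimension~$1$ sequence from which $X$ was made, and we bound the cost of a piece by an \emph{affine} function, so that the costs just add. Up to a constant, our affine functions are the tangents of that envelope, but we never need to know this. They come from counting, and $c$ arises as the solution of $-\log(1-c)=1-s$. The resulting inequality gives both cases of the formula, as well as $\dim(X)\geq s$.

Several ideas are borrowed. From~\cite{GoMSW} we take well-distributed codes, $s$-codewords, and the strategy of waiting for a prefix of complexity about $sn$ and then editing the bits after it at rate $c$. Lowering dimension with covering codes goes back to~\cite{GrMSW}, and the random choice of such codes is classical (see Delsarte and Piret~\cite{DP}). The estimate~\eqref{eq:affine} below is the usual Chernoff bound, and flipping one bit at a time to reach a prescribed complexity is a folklore device.

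For finite strings, the least complexity in a Hamming ball was studied by Vereshchagin and Vit\'anyi~\cite{VV}, and the greatest by Kozachinskiy and Vereshchagin~\cite{KV}, who use similar random codes. The transition point $1-2^{s-1}$ also appears in Samorodnitsky's bounds on the weight distributions of doubly transitive linear codes of rate $s$ \cite[Proposition~1.4]{S}. We use none of these results.

Section~\ref{sec:prelim} lists the textbook facts on which the proof rests. Section~\ref{sec:codes} constructs the codes. In Section~\ref{sec:lowering} we prove the upper bound (Proposition~\ref{prop:upper}) and the lower bound (Proposition~\ref{prop:lower}), and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $2^n$ for the set of binary strings of length $n$, and $X\uhr J$ for the string that $X$ displays on an interval $J$. Logarithms are to base $2$.

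\subsection*{Entropy and Hamming balls}

Let $H(p)=-p\log p-(1-p)\log(1-p)$, with $H(0)=0$, and let $H^{-1}$ be the inverse of $H$ on $[0,1/2]$. Let $V(n,r)$ be the number of strings in a Hamming ball of radius $r$ in $2^n$. The standard volume estimate \cite[Cor.~9, p.~310]{MS} gives
\begin{equation}\label{eq:volume}
\log V(n,r_n)=H(p)n+o(n)\qquad\text{whenever } r_n/n\to p\leq 1/2.
\end{equation}

For $0<p\leq 1/2$, the \emph{cross-entropy}
\[
H_p(x)=-x\log p-(1-x)\log(1-p)
\]
is an affine, nondecreasing function of $x$ with $H_p(p)=H(p)$. It is strictly increasing if $p<1/2$. Toss $n$ times a coin that shows $1$ with probability $p$. Each outcome with at most $q$ ones has probability at least $2^{-H_p(q/n)n}$, so
\begin{equation}\label{eq:affine}
\log V(n,q)\leq H_p(q/n)\,n\qquad\text{for all } 0\leq q\leq n.
\end{equation}

\subsection*{Kolmogorov complexity}

We use three basic facts (see~\cite{DH}). First, prefix-free descriptions can be concatenated. Second, if a set $S\subseteq 2^n$ can be computed from $\tau$ and $O(\log n)$ further bits, then $K(\sigma\cond\tau)\leq\log|S|+O(\log n)$ for every $\sigma\in S$. Third, flipping one bit of a string of length $n$ changes its complexity by $O(\log n)$. In particular, finitely many changes do not affect the dimension of a sequence.

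\subsection*{Chunks}

As in~\cite{GoMSW}, cut $\omega$ into consecutive intervals $I_1,I_2,\dots$ with $|I_j|=j$, called \emph{chunks}. Every interval $J\subseteq[0,n)$ consists of whole chunks and $O(\sqrt n)$ leftover positions. An error of $o(j)$ on each chunk $I_j$ adds up to an error of $o(n)$ on $J$, uniformly in $J$.

\section{Covering codes and \texorpdfstring{$s$}{s}-codewords}\label{sec:codes}

We need codes that meet every ball of radius $r$ and crowd into no ball. The next lemma is the part of \cite[Lemma~3.1]{GoMSW} that matters here. Independent sampling gives a quick proof.

\begin{lem}\label{lem:codes}
For $n\geq 1$ and $0\leq r\leq n$, there is a set $C\subseteq 2^n$ such that every Hamming ball $B$ of radius at least $r$ satisfies
\begin{equation}\label{eq:code}
1\leq|B\cap C|\leq 5(n+1)\frac{|B|}{V(n,r)}.
\end{equation}
\end{lem}

\begin{proof}
If $r=0$, take $C=2^n$. Otherwise, put each string into $C$ independently with probability $\pi=(n+1)/V(n,r)\leq 1$. For a ball $B$ of radius at least $r$, the number $N=|B\cap C|$ has mean $\mu=\pi|B|\geq n+1$. We have $P(N=0)=(1-\pi)^{|B|}\leq e^{-\mu}$, and Markov's inequality for $2^N$ gives
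\[
P(N>5\mu)\leq 2^{-5\mu}(1+\pi)^{|B|}\leq (e/32)^{\mu}\leq 8^{-\mu}.
\]
The lower bound in~\eqref{eq:code} need only be checked for the balls of radius $r$, and the upper bound concerns at most $n2^n$ balls. So $C$ fails with probability at most $2^ne^{-(n+1)}+n2^n8^{-(n+1)}<1$.
\end{proof}

By exhaustive search, there is a computable family $\langle C^n_r\rangle_{n,r}$ of sets satisfying~\eqref{eq:code}. Fix \emph{any} such family. The family fixed in~\cite{GoMSW} satisfies~\eqref{eq:code} by its definition, and for that family the $s$-codewords below are exactly those of \cite[Definition~3.2]{GoMSW}.

\begin{defn}\label{def:rounding}
Let $0\leq p\leq 1/2$. A sequence $\widehat X$ is a \emph{$p$-rounding} of $X$ if there are integers $0\leq r_j\leq j$ with $r_j/j\to p$ such that, for all $j$,
\[
\widehat X\uhr I_j\in C^j_{r_j}\qquad\text{and}\qquad\Delta(X\uhr I_j,\widehat X\uhr I_j)\leq r_j.
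\]
An \emph{$s$-codeword} is an $H^{-1}(1-s)$-rounding of a sequence of dimension $1$.
\end{defn}

By the lower bound in~\eqref{eq:code}, every sequence has a $p$-rounding, with $r_j=\lfloor pj\rfloor$. Rounding a Martin-L\"of random shows that $s$-codewords exist.

\begin{lem}\label{lem:rounding}
If $\widehat X$ is a $p$-rounding of $X$, then, uniformly for intervals $J\subseteq[0,n)$,
\begin{align*}
\Delta(X\uhr J,\widehat X\uhr J)&\leq p\,|J|+o(n),\\
K(\widehat X\uhr J)&\leq(1-H(p))\,|J|+o(n).
\end{align*}
In particular, $\dim(\widehat X)\leq 1-H(p)$.
\end{lem}

\begin{proof}
Apply~\eqref{eq:code} with $B$ the whole space. By~\eqref{eq:volume}, this gives $\log|C^j_{r_j}|\leq(1-H(p))j+o(j)$. The same bound holds for $K(\widehat X\uhr I_j)$, since $j$ and $r_j$ take $O(\log j)$ bits. Also, $X$ and $\widehat X$ differ in at most $pj+o(j)$ places on $I_j$. Now sum over the chunks contained in $J$. The leftover positions add $O(\sqrt n)$ to each bound.
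\end{proof}

\section{Lowering dimension}\label{sec:lowering}

We start with the upper bound. Here is the idea, without the error terms. Take a string of length $n$ that consists of a prefix of $X$ with complexity rate $s$, followed by $h$ bits of a $p$-rounding of $X$. Its complexity is at most $sn-(s-u)h$, where $u=1-H(p)$. If we stop rounding before the complexity falls below $tn$, then $(s-u)h\leq(s-t)n$ holds automatically. This bounds the number of changes, which is at most $ph$.

\begin{prop}\label{prop:upper}
Let $0\leq p\leq 1/2$ and $u=1-H(p)$. If $u\leq t<s=\dim(X)$, then there is a $Z$ with $\dim(Z)=t$ and
\[
d(X,Z)\leq p\,\frac{s-t}{s-u}.
\]
\end{prop}

\begin{proof}
Let $\widehat X$ be a $p$-rounding of $X$, and fix numbers $t_k\in(t,s)$ that converge to $t$. Put $Z_0=X$ and $m_0=1$.

At stage $k\geq 1$ we are given a sequence $Z_{k-1}$ that agrees with $X$ from position $m_{k-1}$ on, and so has dimension $s$. Choose $a_k>km_{k-1}$ such that $K(Z_{k-1}\uhr a_k)\leq(s+1/k)a_k$, and so large that $W=Z_{k-1}$ satisfies
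\begin{equation}\label{eq:rule}
K(W\uhr n)>t_kn\qquad\text{for all } n\geq a_k.
\end{equation}
Overwrite the bits of $W$ at positions $a_k,a_k+1,\dots$ with those of $\widehat X$, one at a time, and \emph{stop as soon as~\eqref{eq:rule} fails}. We do stop: overwriting all of these bits would give a sequence of dimension $\dim(\widehat X)\leq u<t_k$, and its failure to satisfy~\eqref{eq:rule} is witnessed by a finite prefix.

Let $Z_k$ be the resulting sequence, let $[a_k,b_k)$ be the overwritten interval, and choose $m_k\geq a_k$ with $K(Z_k\uhr m_k)\leq t_km_k$. Then $m_k\geq b_k$, or we would have stopped earlier. This ends stage $k$.

We have $a_k<b_k\leq m_k<a_{k+1}$, and the limit $Z$ of the $Z_k$ agrees with $Z_k$ below $a_{k+1}$. The prefixes $Z\uhr m_k$ show that $\dim(Z)\leq t$. On the other hand, $Z_k$ is one bit away from a sequence that satisfies~\eqref{eq:rule}. Using this for $a_k\leq n<a_{k+1}$, we get
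\begin{equation}\label{eq:floor}
K(Z\uhr n)\geq tn-O(\log n)\qquad\text{for all } n\geq a_1.
\end{equation}
Hence $\dim(Z)=t$.

No changes are made on $[b_k,a_{k+1})$, so to bound $d(X,Z)$ it is enough to consider lengths $n$ with $a_k\leq n\leq b_k$. Note that $k\to\infty$ as $n\to\infty$, so $m_{k-1}<a_k/k=o(n)$. The string $Z\uhr n$ is $Z_{k-1}\uhr a_k$ followed by $h=n-a_k$ bits of $\widehat X$. By Lemma~\ref{lem:rounding},
\[
K(Z\uhr n)\leq s(n-h)+uh+o(n).
\]
Comparison with~\eqref{eq:floor} gives $(s-u)h\leq(s-t)n+o(n)$. By Lemma~\ref{lem:rounding} again,
\[
\Delta(X\uhr n,Z\uhr n)\leq m_{k-1}+ph+o(n)\leq p\,\frac{s-t}{s-u}\,n+o(n).\qedhere
\]
\end{proof}

For the lower bound, we show that a sequence near a codeword helps to describe the dimension $1$ sequence behind that codeword, and so must itself be complex.

\begin{prop}\label{prop:lower}
Let $X$ be an $s$-codeword, and let $p\in(0,1/2]$ satisfy $p\geq 1-2^{s-1}$. Then every sequence $Z$ satisfies
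\begin{equation}\label{eq:lower}
\dim(Z)\geq 1-H_p(d(X,Z)).
\end{equation}
\end{prop}

\begin{proof}
Let $X$ be an $H^{-1}(1-s)$-rounding of $Y$ with radii $r_j$, where $\dim(Y)=1$. Put $q_j=\Delta(X\uhr I_j,Z\uhr I_j)$ and $R_j=\max\{q_j,r_j\}$.

By~\eqref{eq:code}, at most $5(j+1)V(j,R_j)/V(j,r_j)$ elements of $C^j_{r_j}$ lie within distance $R_j$ of $Z\uhr I_j$. One of them is $X\uhr I_j$, so the union of the balls of radius $r_j$ around them contains $Y\uhr I_j$. This union has at most $5(j+1)V(j,R_j)$ elements, and it can be computed from $Z\uhr I_j$, $r_j$, and $R_j$. Therefore
\[
K(Y\uhr I_j\cond Z\uhr I_j)\leq\max\{\log V(j,q_j),\,\log V(j,r_j)\}+O(\log j).
\]
The first term in the maximum is at most $H_p(q_j/j)\,j$ by~\eqref{eq:affine}. The second is $(1-s)j+o(j)$ by~\eqref{eq:volume}, and the hypothesis on $p$ gives
\[
1-s\leq-\log(1-p)=H_p(0)\leq H_p(q_j/j).
\]
So in either case $K(Y\uhr I_j\cond Z\uhr I_j)\leq H_p(q_j/j)\,j+o(j)$.

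Now describe $Y\uhr n$ by describing $Z\uhr n$, then each whole chunk of $Y\uhr n$ given the same chunk of $Z$, and then the leftover bits. Since $H_p$ is affine, the lengths add up to give
\[
K(Y\uhr n)\leq K(Z\uhr n)+H_p\!\left(\frac{\Delta(X\uhr n,Z\uhr n)}{n}\right)n+o(n).
\]
The left side is at least $n-o(n)$, and the argument of $H_p$ is at most $d(X,Z)+o(1)$. Dividing by $n$ gives~\eqref{eq:lower}.
\end{proof}

The theorem follows by using the same value of $p$ in both propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For~(1), apply Proposition~\ref{prop:upper} with $p=c$ if $t>1-H(c)$. Otherwise apply it with $p=H^{-1}(1-t)$, so that $u=t$.

For~(2), note that $0\leq c<1/2$. We have seen that $s$-codewords exist; let $X$ be one. Lemma~\ref{lem:rounding} gives $\dim(X)\leq s$. Taking $Z=X$ in~\eqref{eq:lower} and letting $p$ decrease to $c$ gives $\dim(X)\geq 1+\log(1-c)=s$. Now let $\dim(Z)\leq t$ and put $\delta=d(X,Z)$.

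Suppose that $t>1-H(c)$. Then $c>0$, and we take $p=c$. The affine function $1-H_c$ has value $s$ at $0$ and value $1-H(c)<s$ at $c$, so~\eqref{eq:lower} gives
\[
t\geq s-\frac{s-1+H(c)}{c}\,\delta.
\]
This says that $\delta\geq\Worst(s,t)$.

Suppose that $0<t\leq 1-H(c)$. We take $p=H^{-1}(1-t)$, which is positive and lies in $[c,1/2)$. Then~\eqref{eq:lower} gives $H_p(\delta)\geq 1-t=H_p(p)$, so $\delta\geq p=\Worst(s,t)$.

Finally, if $t=0$, the previous case applies with every small $t'>0$ in place of $t$. Letting $t'\to 0$ gives $\delta\geq 1/2=\Worst(s,0)$.
\end{proof}

\end{document}
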